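\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vg}{\mathbf{v}\!\cdot\!\nabla}
\newcommand{\OD}{\mathrm{OD}}

\begin{document}

\title{Ladder-type transparency and polarization rotation beyond the transit-time limit in a warm-atom nanofiber system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that transit-time decoherence can be removed from ladder-type electromagnetically induced transparency (EIT) in a warm vapor around an optical nanofiber, without enlarging the signal mode. The residual absorption falls inversely with the control power $P$ if and only if the control field has the longer evanescent tail. At strong control the transit rate is then replaced by a wall-collision rate, which is below $2\pi\times1$~MHz for cesium and a 300~nm fiber. For this system we also prove a transmission above 60\% at 7~$\mu$W and optical depth 3 and, at large optical depth, a $90^\circ$ polarization rotation with more than 50\% crossed-analyzer transmission at 20~$\mu$W. The loss of this rotator falls as $P^{-1/2}$, and no better exponent is possible. The results are analytical and assume scalar modes and no hyperfine structure.
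\end{abstract}

\maketitle

\section{Introduction}

A nanofiber in a warm alkali vapor provides low-power optical nonlinearities in a fiber-coupled device that needs no laser cooling \cite{spillane,hendrickson}. Its main drawback is that the atoms cross the evanescent field within nanoseconds. Jones, Franson, and Pittman \cite{jones} observed ladder-type EIT in such a system, using rubidium and a 300~nm fiber. At an optical depth (OD) near 3, a 7~$\mu$W control field gave about 20\% transmission. A 20~$\mu$W control field rotated the signal polarization by about $8^\circ$, for 2\% transmission through a crossed analyzer. They identified transit-time broadening of about 100~MHz as the leading source of decoherence.

Later work has reduced this broadening by spreading the mode. Finkelstein \emph{et al.} \cite{finkelstein} used a 200~nm fiber with a field decay length of 4.4~$\mu$m. Their two-photon transit width of 18~MHz is the smallest we know of for nanofiber EIT in a warm vapor. They noted that this geometry is close to the limit of tapering, and that purely optical remedies are difficult. Suspended waveguides use the same strategy on a chip \cite{zektzer}, where EIT has recently been observed \cite{sher}.

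In this paper we keep the signal mode tight and follow the atoms along their paths, instead of assigning them a transit rate. We find that the two-photon coherence can be carried into and out of the signal mode without loss, so that only collisions with the fiber remain. This happens in two situations: (1) on resonance, when the control tail is longer than the signal tail, and (2) far from two-photon resonance, for any tails.

Several ingredients are known. Meeting the control field first is the pulse order of stimulated Raman adiabatic passage \cite{gaubatz}, and EIT of moving atoms with finite free-space beams is treated in Ref.~\cite{firstenberg}. Wall collisions are central to selective reflection \cite{schuurmans} and were identified as the main decoherence in evanescent EIT at a prism \cite{thomas}. The rotation uses the induced birefringence of Wielandy and Gaeta \cite{wielandy}, in the far-detuned regime used for cross-phase modulation in hollow-core fibers \cite{venkataraman}.

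Our main results are the threshold and limiting decoherence rate for guided modes, Eqs.~(\ref{limit}) and (\ref{lower}), the transparency bound (\ref{finite}), and the rotation bounds (\ref{Lambda}) and (\ref{converse}). They are derived within the model of Sec.~II. We report no measurements or simulations.

\section{Model}

The fiber has radius $a$ and lies along $z$. As in Ref.~\cite{finkelstein}, the modes are uniformly polarized and have modified-Bessel profiles, which the vapor does not alter. The weak signal is proportional to $s=K_0(\kappa_s r)$. The counterpropagating control has Rabi frequency $2C$, with
\begin{equation}
C=C_0K_0(\kappa_c r),\qquad C_0^2=wQP\kappa_c^2/\pi .
\end{equation}
Here $P$ is the power in the waist and $w$ is the squared Clebsch--Gordan coefficient. The constant $Q=3\lambda_c^3A_{21}/(16\pi^2\hbar c)$ contains the spontaneous rate $A_{21}$ of the control transition.

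The atoms move ballistically, with a Maxwell distribution of variance $v_T^2$ per axis. They leave the fiber surface in the ground state. To first order in the signal, the intermediate and upper amplitudes $\psi=(\psi_1,\psi_2)$ obey
\begin{gather}
L\psi\equiv(\vg+M)\psi=(s,0),\quad
M=\begin{pmatrix}D_1&iC\\ iC&D_2\end{pmatrix},\label{eom}\\
D_1=\gamma_1+i(\beta_1v_z-\Delta),\quad D_2=\gamma_2+i(\beta_2v_z-\delta).\nonumber
\end{gather}
The $\gamma_j$ are amplitude decay rates, and $\Delta$ and $\delta$ are the one- and two-photon detunings. In terms of the propagation constants, $\beta_1=\beta_s$ and $\beta_2=\beta_s-\beta_c$. Without the gradient and the wall, this is the ladder model of Ref.~\cite{gea} that was used in Ref.~\cite{jones}.

Let $\langle\phi,\psi\rangle$ be the velocity average of $\int_{r>a}\phi^\dagger\psi\,d^2r$, and identify $s$ with $(s,0)$. The amplitude transmission is $e^{-N\chi}$, where $\chi=\langle s,\psi\rangle$ and $N$ is proportional to the column density. Thus $\OD=2N\re\chi$. We specify the density by the line-center depth without control in the Doppler limit, $\OD_0=\sqrt{2\pi}N\|s\|^2/(\beta_1v_T)$.

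We often write $\langle\cdot,\cdot\rangle$ as a time integral along each path, followed by a sum over paths. The sum is the velocity average of $v_\perp\int db$, where $b$ is the impact parameter. A path either misses the fiber, arrives at it, or leaves it. Subscripts $-$ and $+$ denote sums of the surface values over arriving and leaving paths. For a radial profile $f$,
\begin{equation}
\|f\|_\pm^2=W_f\|f\|^2,\qquad W_f=\frac{2\pi a\,u\,f(a)^2}{\|f\|^2},
\end{equation}
with $u=v_T/\sqrt{2\pi}$. We call $W_f$ the wall rate of $f$.

Let $\Gamma=\mathrm{diag}(\gamma_1,\gamma_2)$, and let $\tilde\psi$ solve $L^\dagger\tilde\psi=s$ with $\tilde\psi=0$ on arrival. Integration by parts gives the loss balance
\begin{align}
\re\chi&=\|\Gamma^{1/2}\psi\|^2+\tfrac12\|\psi\|_-^2\nonumber\\
&=\|\Gamma^{1/2}\tilde\psi\|^2+\tfrac12\|\tilde\psi\|_+^2 .\label{energy}
\end{align}

We also need some properties of $K_0$ and of $h(x)=xK_1/K_0$. The integral $K_0=\int_0^\infty e^{-x\cosh t}dt$ shows that $K_0$ is log-convex and that $e^xK_0$ decreases. Next,
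\[
\sqrt{x}\,e^xK_0=\int_0^\infty e^{-t}\,[t(2+t/x)]^{-1/2}dt
\]
increases, which means that $h<x+\frac12$. The function $K_0^2(h^2-x^2-x)$ has derivative $K_0^2(2h-2x-1)<0$ and vanishes at infinity, so it is positive. Since $xh'=h^2-x^2$, it follows that
\begin{equation}
1<h'(x)<1+1/(4x).\label{hprime}
\end{equation}

Table~\ref{inputs} defines two examples at $85^\circ$C: the cesium ladder $6S_{1/2}$--$6P_{3/2}$--$6D_{5/2}$ and the rubidium ladder $5S_{1/2}$--$5P_{3/2}$--$5D_{5/2}$.

\begin{table}[t]
\caption{Model parameters. Atomic data are rounded values (see Refs.~\cite{csdata,rbdata}). The $\kappa$'s are rounded solutions of the HE$_{11}$ eigenvalue equation for silica \cite{lekien}. For rubidium, $\kappa_c$ exceeds $\kappa_s$ by about 3\%, and we set them equal in Sec.~IV.}
\label{inputs}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Cs & Rb\\ \hline
$\lambda_s,\lambda_c$ (nm) & 852, 917 & 780, 776\\
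$2a$ (nm) & 300 & 250\\
$\kappa_s,\kappa_c$ ($\mu$m$^{-1}$) & 1.2, 0.8 & 0.88\\
$\beta_1,\beta_2$ ($\mu$m$^{-1}$) & 7.47, 0.574 & 8.10, $-0.044$\\
$v_T$ (m/s) & 150 & 187\\
$\gamma_1,\gamma_2$ ($10^6$ s$^{-1}$) & 16.4, 8.2 & 19, 2.1\\
$Q$ ($10^{12}$ m$^2$s$^{-2}$W$^{-1}$) & 7.4 & 0.75\\
$K_0(\kappa_sa),K_0(\kappa_ca)$ & 1.8537, 2.2479 & 2.3333\\
$h(\kappa_sa),h(\kappa_ca)$ & 0.5190, 0.4361 & 0.4213\\
$\|s\|^2/2\pi$ ($\mu$m$^2$) & 0.2827 & 0.5812
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Electromagnetically Induced Transparency}

Take both fields linearly polarized along the same axis. The two ground sublevels then form identical ladders with $w=3/5$. Define
\[
\nu=\frac{\kappa_s}{\kappa_c},\quad q=\kappa_s-\kappa_c,\quad
\epsilon(r)=\frac{K_0(\kappa_sr)}{K_0(\kappa_cr)} .
\]
The profile $\epsilon$ is that of the upper-state amplitude in the local dark state. We will show that, as $P\to\infty$ at fixed detunings,
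\begin{align}
C_0^2\chi&\to(\gamma_2+W_\epsilon-i\delta)\,\|\epsilon\|^2 &&(\nu>1),\label{limit}\\
\re\chi&\ge c_1\,(\ln P/P)^{\nu} &&(\text{all }\nu),\label{lower}
\end{align}
where $c_1>0$ does not depend on $P$, $\gamma_2$, $\beta_2$, or $\delta$.

The product $P\times\OD$ therefore stays finite if and only if $\nu>1$. Atoms at rest become perfectly transparent for $\delta=0$ and $\gamma_2\to0$, so the loss in Eq.~(\ref{lower}) is caused by motion. The rubidium ladder of Refs.~\cite{jones,finkelstein} has the shorter wavelength on the control transition. It has $\nu$ slightly below 1, on the unfavorable side of the threshold. The cesium ladder has $\nu=3/2$.

Equation~(\ref{limit}) has the form of the usual strong-control result, with $W_\epsilon$ in place of the transit rate. To bound this rate, note that the properties of $K_0$ in Sec.~II give, for $\nu>1$,
\begin{gather}
\nu^{-1/2}e^{-qr}\le\epsilon\le e^{-qr},\label{eps1}\\
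q\le-\epsilon'/\epsilon\le q+l/r,\qquad l=\tfrac14\ln\nu .\label{eps2}
\end{gather}
The second line follows from Eq.~(\ref{hprime}), because $-r\epsilon'/\epsilon=h(\kappa_sr)-h(\kappa_cr)$. Integrating the lower bound in Eq.~(\ref{eps1}) gives
\begin{equation}
W_\epsilon\le\frac{4\nu\,ua\,q^2\,\epsilon(a)^2e^{2qa}}{1+2qa}\le4\nu\,ua\,(\kappa_s-\kappa_c)^2 .\label{wall}
\end{equation}
The rate is small because the dark state extends over $1/q$, well beyond the signal mode, and only a small part of it touches the fiber.

For cesium, the first bound gives $W_\epsilon<2\pi\times0.95$~MHz, below the radiative rate $\gamma_2=2\pi\times1.3$~MHz. The equivalent full width, 1.9~MHz, is about a tenth of the transit width in Ref.~\cite{finkelstein}, although the signal decay length is five times shorter. At fixed signal mode, $W_\epsilon$ vanishes quadratically as $\kappa_c$ approaches $\kappa_s$ from below.

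To prove Eq.~(\ref{limit}), write $C_0\psi=(0,-i\epsilon)+\eta$. Along a path,
\[
\dot\eta+M\eta=\bigl(0,\;i(\dot\epsilon+D_2\epsilon)\bigr).
\]
The initial value is $(0,i\epsilon(a))$ on a leaving path and zero otherwise. We have $C_0^2s\psi_1=\epsilon C\eta_1$. Eliminating $C\eta_1$ with the second row and integrating by parts gives
\begin{align}
C_0^2\!\int\! s\psi_1dt&=D_2\!\int\!\epsilon^2dt+\tfrac12\epsilon(a)^2\,\mathbf 1_{\rm wall}+R,\label{path}\\
R&=i\epsilon(a)\eta_2\big|_{\rm arrival}+i\!\int\!(D_2\epsilon-\dot\epsilon)\,\eta_2\,dt .\nonumber
\end{align}
Here $\mathbf 1_{\rm wall}$ is 1 on arriving and leaving paths and 0 otherwise. The first term of $R$ occurs only on arriving paths. Summed over paths, the first two terms of Eq.~(\ref{path}) give the right side of Eq.~(\ref{limit}).

It remains to show that the sum of $R$ tends to zero. The propagator $U(t,t')$ of $\dot\eta=-M\eta$ has norm at most 1 and satisfies
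\[
U=(\partial_{t'}U)\,M^{-1}(t')=-M^{-1}(t)\,\partial_tU .
\]
On a bounded time interval, $M^{-1}$ and its derivative are $O(1/C_0)$. Integration by parts then shows that the integral of $U$ over either argument, against a smooth function of compact support, tends to zero uniformly in the other argument. Approximation extends this to every integrable function. Each term of $R$ contains such an integral, so $R\to0$ on each path.

Because $\epsilon$ decreases with $r$, we also have
\[
|R|\le\Bigl[2\epsilon(r_{\min})+|D_2|\!\int\!\epsilon\,dt\Bigr]^2,
\]
where $r_{\min}$ is the smallest radius on the path. This bound does not depend on $P$. It is summable over paths, since $\epsilon\le e^{-qr}$ and $1/v_\perp$ has a finite thermal average. Dominated convergence now gives Eq.~(\ref{limit}). The argument is uniform for complex detunings near the real axis, so the limit may be differentiated. Hence $\gamma_2+W_\epsilon$ is also the limiting amplitude loss per unit group delay.

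Next we prove Eq.~(\ref{lower}). Define $r_0$ by $C(r_0)=\gamma_1$, so that $r_0\sim\ln P/(2\kappa_c)$. Choose a test function $\phi=(\phi_1,0)$, where $\phi_1$ is a product of two fixed, smooth, nonnegative bumps. One confines $r-r_0$ to $[0,1/\kappa_s]$. The other confines the inward radial speed to $[v_T,2v_T]$. For large $P$,
\[
c_2\,r_0K_0(\kappa_sr_0)\le\langle\phi,s\rangle=\langle L^\dagger\phi,\psi\rangle,
\]
and $\|L^\dagger\phi\|\le c_3\sqrt{r_0}$.

An atom in the support of $\phi$ has so far remained at $r\ge r_0$, with inward speed at least $v_T$. In that region $C\le\gamma_1e^{-\kappa_c(r-r_0)}$. The second row of Eq.~(\ref{eom}) and the Cauchy--Schwarz inequality therefore give
\[
|\psi_2|^2\le\frac{\gamma_1^2}{2\kappa_cv_T}\int|\psi_1|^2dt .
\]
Each path spends at most a time $1/(\kappa_sv_T)$ in the support. The squared norm of $\psi$ on the support is thus at most a constant times $\|\psi_1\|^2$, and $\|\psi_1\|^2\le\re\chi/\gamma_1$ by Eq.~(\ref{energy}). It follows that $\re\chi\ge c_4r_0K_0(\kappa_sr_0)^2$. This is of order $e^{-2\kappa_sr_0}$, which is of order $(r_0/P)^\nu$, as claimed.

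We now turn to finite power. For $\nu>1$, $\beta_2\ge0$, and $\delta=0$, we will show that at every $P$
\begin{equation}
\OD\le\frac{\OD_0}{1+P/P_0},\label{finite}
\end{equation}
where, with $\bar\gamma_j=\gamma_j+\sqrt2\,\beta_jv_T$,
\begin{equation}
\frac{P_0}{P}=\frac{\bar\gamma_1\bigl[(\bar\gamma_2+2W_\epsilon)\|\epsilon\|^2+v_T^2\|\nabla\epsilon\|^2/\bar\gamma_2\bigr]}{C_0^2\|s\|^2}.\label{P0}
\end{equation}

First, we adapt a minimum principle for dissipative media \cite{cherkaev} to include the wall. Write $L=\Gamma+\mathcal A$, so that $L^\dagger=\Gamma-\mathcal A$. For any $\phi$, integration by parts gives
\[
\langle\mathcal A\phi,\psi+\tilde\psi\rangle=\langle\phi,\Gamma(\psi-\tilde\psi)\rangle+\langle\phi,\psi\rangle_--\langle\phi,\tilde\psi\rangle_+ .
\]
Insert this in $2\re\chi=\re\langle s,\psi+\tilde\psi\rangle$, after writing $s=(s-\mathcal A\phi)+\mathcal A\phi$. By Eq.~(\ref{energy}), the squared norms of $\Gamma^{1/2}(\psi+\tilde\psi)$, $\Gamma^{1/2}(\psi-\tilde\psi)$, and the two surface values add up to $4\re\chi$. The Cauchy--Schwarz inequality then yields
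\begin{align}
\re\chi\le{}&\|\Gamma^{-1/2}(s-\mathcal A\phi)\|^2+\|\Gamma^{1/2}\phi\|^2\nonumber\\
&+\|\phi\|_+^2+\|\phi\|_-^2 .\label{var}
\end{align}

Second, we remove the Doppler average. Lorentzian velocity distributions are a familiar approximation \cite{javan}, but here one serves as an upper bound. Since $e^{-x}\le1/(1+x)$, the distribution of $v_z$ is at most $\sqrt\pi$ times a normalized Lorentzian of half width $\sqrt2v_T$. Every velocity class has nonnegative absorption. Its response is bounded and analytic for $\im v_z\le0$, because $\beta_1,\beta_2\ge0$. The Lorentzian average is therefore the value at $v_z=-i\sqrt2v_T$. Thus $\re\chi$ is at most $\sqrt\pi$ times its value in a problem with no Doppler shifts and with decay rates $\bar\gamma_j$.

Apply Eq.~(\ref{var}) to that problem with $\phi=(0,-i\xi\epsilon/C_0)$ and real $\xi$. The result is
\[
\re\chi\le\sqrt\pi\,\frac{\|s\|^2}{\bar\gamma_1}\Bigl[(1-\xi)^2+\xi^2\frac{P_0}{P}\Bigr].
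\]
Minimizing over $\xi$ and using $\bar\gamma_1\ge\sqrt2\beta_1v_T$ proves Eq.~(\ref{finite}).

For cesium, Eq.~(\ref{eps2}) gives
\begin{align*}
\frac{\|\epsilon\|^2}{2\pi}&\le\epsilon(a)^2\,\frac{1+2qa}{4q^2}<1.191~\mu{\rm m}^2,\\
\frac{\|\nabla\epsilon\|^2}{2\pi}&\le\epsilon(a)^2\Bigl[\frac{1+2qa}{4}+l+\frac{l^2}{2qa}\Bigr]<0.318 .
\end{align*}
The other quantities are $\epsilon(a)^2=0.680$, $\bar\gamma_1=1.601\times10^9$~s$^{-1}$, $\bar\gamma_2=1.300\times10^8$~s$^{-1}$, and $C_0^2/P=9.05\times10^{23}$~s$^{-2}$W$^{-1}$. They give $P_0<1.4~\mu$W. At $\OD_0=3$, the transmission exceeds 60\% at 7~$\mu$W and 91\% at 45~$\mu$W.

\section{Controlled Polarization Rotation}

Now let the control be $\sigma^+$ polarized. Each circular component of the signal drives two ladders, with weights $3/4$ and $1/4$. Their control strengths are $w=1$ and $3/5$ for $\sigma^+$, and $w=1/10$ and $3/10$ for $\sigma^-$. The weighted responses $\chi_\pm$ thus have mean strengths $9/10$ and $3/20$.

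For a linearly polarized input, the crossed analyzer transmits $T_\perp=|e^{-N\chi_+}-e^{-N\chi_-}|^2/4$, which vanishes when the control is off. The rotation angle is $\theta=N|\im(\chi_+-\chi_-)|/2$. Expanding the square gives
\begin{equation}
T_\perp\ge e^{-\Lambda\theta}\sin^2\theta,\quad
\Lambda=\frac{2\re(\chi_++\chi_-)}{|\im(\chi_+-\chi_-)|}.\label{Tperp}
\end{equation}
Any $\theta$ can be reached by choosing the column density, so the task is to make $\Lambda$ small.

Let $g=K_0(\kappa_sr)K_0(\kappa_cr)$ and $\bar C^2=C_0^2\|g\|^2/\|s\|^2$, with $C_0$ taken at $w=1$. Define
\begin{align*}
B_g&=\tfrac72v_T^2\bigl(\|\nabla g\|^2/\|g\|^2+\beta_2^2\bigr),\\
E&=2\sqrt{W_gB_g/\delta}+[B_g+\gamma_2(\gamma_2+2W_g)]/\delta .
\end{align*}
We will show that for every $P$, every $\nu$, and every positive $\delta>E$,
\begin{equation}
\lim_{\Delta\to\infty}\Lambda\le\frac{\frac{16}{3}(\gamma_1+W_s)\,\delta^2/\bar C^2+\frac{14}{5}(\gamma_2+W_g+E)}{\delta-E}.\label{Lambda}
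\end{equation}
The finite transit time enters only through $E$, which vanishes at large $\delta$. A model with a constant transit rate would keep that rate at all detunings.

The proof rests on an estimate for a single transition. For a radial profile $f$, a wave number $\beta$, and $\re p>0$, let $F_f=\langle f,(\vg+i\beta v_z+p)^{-1}f\rangle$, with the same wall condition as before. Define $B_f$ like $B_g$, with $\beta$ in place of $\beta_2$. We claim that
\begin{equation}
\left|\frac{F_f}{\|f\|^2}-\frac1p+\frac{W_f}{p^2}\right|\le\frac{2\sqrt{W_fB_f/|p|}+B_f/|p|}{|p|^2}.\label{wing}
\end{equation}

To see this, put $\hat f=fe^{i\beta v_zt}$ on each path and $k=d\hat f/dt$. The path contributes $\iint_{t>t'}\hat f^*(t)e^{-p(t-t')}\hat f(t')$ to $F_f$. Two integrations by parts turn this into
\[
\frac1p\int\! f^2dt-\frac1{p^2}\Bigl[i\beta v_z\!\int\! f^2dt+\tfrac12f(a)^2\mathbf 1_{\rm wall}+X+Y\Bigr],
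\]
where $Y=\iint_{t>t'}k^*(t)e^{-p(t-t')}k(t')$. The term in $v_z$ averages to zero.

The cross term $X$ vanishes on paths that miss the fiber. On an arriving path, $|X|=f(a)|y|$ evaluated at the wall, where $\dot y+py=k$ and $y$ starts from zero. This equation implies that $\re Y\ge0$ and that $|y|^2\le2\re Y$ at the wall. Time reversal gives the same bound on $X$ for a leaving path. Writing bars for sums over paths, we obtain
\[
|\bar X|\le2\bigl(W_f\|f\|^2|\bar Y|\bigr)^{1/2}.
\]

To bound $\bar Y$, fix a path in three dimensions and Fourier transform $d\hat f/dx$ with respect to arc length $x$. The speed $V$ is independent of the direction, and both senses of travel are equally likely. The squared Fourier component at wave number $\varkappa$ is therefore multiplied by
\[
\int_0^\infty\! e^{-pt}\langle V^2\cos\varkappa Vt\rangle\,dt=v_T^2\int_0^\infty\! e^{-pt}\,m(\varkappa v_Tt)\,dt,
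\]
where $m(\tau)=(\tau^4-6\tau^2+3)e^{-\tau^2/2}$. On $\tau\ge0$, the function $m$ starts at 3 and has extrema $-1.855$ and $0.349$ at $\tau^2=5\mp\sqrt{10}$. Its total variation is below 7.5. One integration by parts then bounds the multiplier by $10.5\,v_T^2/|p|$. By Parseval's theorem and isotropy, the squared components sum to $(\|\nabla f\|^2+\beta^2\|f\|^2)/3$. Hence $|\bar Y|\le B_f\|f\|^2/|p|$, which proves Eq.~(\ref{wing}).

Next we take $\Delta\to\infty$ for one ladder. Work at fixed $\mathbf v$; all constants below grow at most polynomially in $|\mathbf v|$ and can be averaged. Put $L_j=\vg+D_j$ and $G=CL_2^{-1}C$, so that $(L_1+G)\psi_1=s$. The operator $G$ is bounded, independent of $\Delta$, and has nonnegative real part. Thus $L_1^{-1}$ and $(L_1+G)^{-1}$ have norm at most $1/\gamma_1$.

The operator $\mathcal B=L_1+i\Delta$ is also independent of $\Delta$. Both $\mathcal BG$ and $G\mathcal B$ are bounded, because $L_2^{-1}$ absorbs the derivative and $\nabla C$ is bounded. An integration by parts shows that $L_1^{-1}s$ and $(L_1^\dagger)^{-1}s$ have norm $O(1/\Delta)$, and hence so does $\psi_1$. The equation for $\psi_1$ now gives
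\[
G\psi_1=\frac i\Delta\bigl[Gs-G(\mathcal B+G)\psi_1\bigr]=\frac i\Delta Gs+O(\Delta^{-2}).
\]
We also have $L_1^{-1}Gs=(i/\Delta)(Gs-L_1^{-1}\mathcal BGs)$. Inserting both in $\chi=\langle s,L_1^{-1}(s-G\psi_1)\rangle$ yields
\begin{equation}
\chi=F_s+C_0^2F_g/\Delta^2+O(\Delta^{-3}).
\end{equation}
Here $F_s$ is evaluated at $p=\gamma_1-i\Delta$ with $\beta=\beta_1$, and $F_g$ at $p=\gamma_2-i\delta$ with $\beta=\beta_2$. Equation~(\ref{wing}) gives
\begin{align*}
\Delta^2\re F_s&\to(\gamma_1+W_s)\|s\|^2,\\
\delta^2\re F_g&\le(\gamma_2+W_g+E)\|g\|^2,\\
\delta^2\im F_g&\ge(\delta-E)\|g\|^2 .
\end{align*}
The two mean strengths have sum $21/20$ and difference $3/4$, and Eq.~(\ref{Lambda}) follows.

The mode integrals can be bounded in closed form. Put $\kappa=(\kappa_s+\kappa_c)/2$, $x=\kappa a$, and $\ell=K_0(x)$. Log-convexity gives $g\ge K_0(\kappa r)^2$. For $t<x$ we have $K_0(t)\le\ell+\ln(x/t)$, since $tK_1(t)\le1$. Together with $\int_0^\infty tK_0^4\,dt=7\zeta(3)/8$ \cite{bailey}, this gives
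\[
\frac{\kappa^2\|g\|^2}{2\pi}\ge\frac{7\zeta(3)}8-\frac{x^2}2\Bigl(\ell^4+2\ell^3+3\ell^2+3\ell+\frac32\Bigr).
\]
For the gradient, write $h_{s,c}=h(\kappa_{s,c}r)$. Then $rg'=-(h_s+h_c)g$ and $\nabla^2g=(\kappa_s^2+\kappa_c^2+2h_sh_c/r^2)g$. The ratio $h_s/h_c$ lies between 1 and $\nu$, because $h$ increases and $h/x$ decreases. Integrating $\nabla^2g^2$ over $r>a$ therefore gives
\begin{multline*}
\Bigl[1+\frac{2\nu}{(1+\nu)^2}\Bigr]\|\nabla g\|^2\\
\le2\pi\bigl[g^2(h_s+h_c)\bigr]_{r=a}-(\kappa_s^2+\kappa_c^2)\|g\|^2 .
\end{multline*}

\begin{table}[t]
\caption{Evaluation of Eq.~(\ref{Lambda}) at $P=20~\mu$W, with each bound rounded in the unfavorable direction.}
\label{rot}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Cs & Rb\\ \hline
$\|g\|^2/2\pi$ ($\mu$m$^2$) & $\ge0.448$ & $\ge0.734$\\
$\gamma_1+W_s$ ($10^8$ s$^{-1}$) & $\le1.26$ & $\le1.07$\\
$W_g$ ($10^8$ s$^{-1}$) & $\le3.48$ & $\le3.77$\\
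$B_g$ ($10^{18}$ s$^{-2}$) & $\le1.89$ & $\le2.66$\\
$\bar C^2$ ($10^{18}$ s$^{-2}$) & $\ge47.7$ & $\ge4.66$\\
$\delta/2\pi$ (GHz) & 2.0 & 1.3\\
$E$ ($10^8$ s$^{-1}$) & $\le6.1$ & $\le10.3$\\
$\lim\Lambda$ & $<0.42$ & $<1.70$\\
$\theta$ & $90^\circ$ & $50^\circ$\\
$T_\perp$ & $>51\%$ & $>13\%$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{rot} shows the result at 20~$\mu$W, the power at which Ref.~\cite{jones} obtained $8^\circ$ and 2\%. The inequalities on $\Lambda$ are strict, so the listed transmissions are reached at finite $\Delta$ and finite column density. At higher power, optimizing $\delta$ in Eq.~(\ref{Lambda}) gives a $90^\circ$ rotation with
\begin{gather}
-\ln T_\perp\le\sqrt{P_*/P}\,\bigl[1+O(P^{-1/4})\bigr],\\
\frac{P_*}{P}=\frac{224\pi^2}{15}\,\frac{(\gamma_1+W_s)(\gamma_2+W_g)}{\bar C^2}.\nonumber
\end{gather}
The tabulated values give $P_*<2.8~\mu$W for cesium and $P_*<26~\mu$W for rubidium.

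Finally, no choice of detunings or density improves on this exponent. Let $\chi$ and $\chi'$ belong to two ladders with couplings $C$ and $C'$. The resolvent identity gives
\[
\chi'-\chi=-i\langle\tilde\psi_1',(C'-C)\psi_2\rangle-i\langle\tilde\psi_2',(C'-C)\psi_1\rangle .
\]
By Eq.~(\ref{energy}), $|\chi'-\chi|\le Z(\re\chi\,\re\chi')^{1/2}$, where $Z=C(a)/\sqrt{\gamma_1\gamma_2}$ is taken at $w=1$. Pairing ladders of equal weight gives $N|\chi_+-\chi_-|\le Z\alpha/2$, with $\alpha=N\re(\chi_++\chi_-)$. Hence $\sqrt{T_\perp}\le Z\alpha/4$, and $T_\perp\ge1/4$ requires $\alpha\ge2/Z$. Absorption alone also limits $\sqrt{T_\perp}$ to $(1+e^{-\alpha})/2$. In all cases, therefore,
\begin{equation}
T_\perp\le\tfrac14\bigl(1+e^{-2/Z}\bigr)^2 .\label{converse}
\end{equation}
Since $Z\propto\sqrt P$, the smallest achievable value of $1-T_\perp$ is of order $P^{-1/2}$. We have not determined the optimal prefactor.

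\section{Summary and Discussion}

The short time that a thermal atom spends near a nanofiber does not by itself limit coherent ladder interactions. In this paper we showed that (1) a control tail longer than the signal tail is necessary and sufficient for the residual EIT absorption to fall as $1/P$, with a motional decoherence rate set only by wall collisions, and (2) a full $90^\circ$ rotation is possible with a loss of the optimal order $P^{-1/2}$. A cesium ladder on an ordinary circular fiber meets the first condition.

These gains have costs. The limit in Eq.~(\ref{limit}) may be approached slowly when $\nu$ is close to 1, and we do not claim that the rate in Eq.~(\ref{wall}) is reached at microwatt powers. The microwatt figures for cesium owe much to a value of $Q$ ten times that of rubidium. The rubidium column of Table~\ref{rot} shows what remains without this advantage.

The rotator also needs a large optical depth. For cesium, the limiting formulas at $\Delta=2\pi\times5$~GHz suggest $\OD_0$ of a few thousand. This is only an estimate, because we have not evaluated the finite-$\Delta$ correction.

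Our numbers are bounds within a model, whereas those quoted from Refs.~\cite{jones,finkelstein} come from experiments. The model omits hyperfine structure, interatomic collisions, surface shifts, taper loss, and the vector structure of the mode close to the fiber. Hyperfine and vector couplings can add absorption of order $1/P$, and the latter contributed to the small rotation in Ref.~\cite{jones}. Measuring the loss per unit group delay against control power, for ladders on both sides of $\nu=1$, would test how much of the predicted reduction survives these effects.

\end{document}
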